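\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Powers}{Powers}
\DeclareMathOperator{\powers}{powers}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Roots of Hamiltonian diffeomorphisms\\ and persistence modules with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
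\maketitle

\begin{abstract}
We prove that the product of a closed surface of positive genus with an arbitrary closed symplectic manifold carries Hamiltonian diffeomorphisms arbitrarily far, in Hofer's metric, from all proper powers. This removes the monotonicity and divisibility hypotheses from a theorem of Polterovich, Shelukhin and Stojisavljevi\'c. The surface may be replaced by any closed K\"ahler $n$-fold whose Chern class $c_{n-1}$ pairs non-trivially with a product of two classes of degree one. We also show that, for every $k\geq2$, the $k$-th powers fail to be coarsely dense for a class of simply connected manifolds which includes the quintic threefold.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A root of a Hamiltonian diffeomorphism acts on its Floer persistence modules and forces their bars to come in groups. This observation of Polterovich and Shelukhin \cite{PS16} bounds from below the Hofer distance to the set of $k$-th powers. So far its use has required an exact count of long bars modulo a prime, which has restricted both the manifolds and the exponents that could be treated. In this paper we show that it is enough to have a bounded number of bars, one of which is long, and we give a soft method for producing such barcodes.

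\subsection{The conjecture on powers}

Let $(M,\omega)$ be a closed connected symplectic manifold. For a Hamiltonian $H:\R/\Z\times M\to\R$ with time-one map $\phi_H$, put $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. Hofer's metric on $\Ham(M)$ is the bi-invariant metric $d(\phi,\psi)=\inf\{\|H\|:\phi_H=\phi^{-1}\psi\}$. Let $\Powers_k(M)\subset\Ham(M)$ be the set of $k$-th powers, and let $\Powers(M)=\bigcup_{k\geq2}\Powers_k(M)$. Set
\[
\powers_k(M)=\sup_\phi d(\phi,\Powers_k(M)),\qquad \powers(M)=\sup_\phi d(\phi,\Powers(M)).
\]
Clearly $\powers(M)\leq\powers_k(M)$, and autonomous maps lie in every $\Powers_k(M)$. It is conjectured (see \cite{PS16,PSS}) that $\powers_k(M)=\infty$ for all $k\geq2$ and all $M$ of positive dimension.

This was proved in \cite{PS16} for $\Sigma\times N$, where $\Sigma$ is a surface of genus at least $4$ and $N$ is symplectically aspherical. Zhang \cite{Zhang} allowed any closed $N$, for primes $k$ not dividing a certain sum of Betti numbers of $N$. Our starting point is the following result, in which the ground field contains a primitive $p$-th root of unity but no $p$-th root of it.

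\begin{thrm}[Polterovich--Shelukhin--Stojisavljevi\'c \cite{PSS}]\label{thm:old}
Let $\Sigma$ have genus at least $4$, let $N$ be closed and monotone, and let $p$ be a prime. If $p\nmid\dim(e*QH_r(N))$ for some $r$ and some homogeneous $e\in QH(N)$, then $\powers_p(\Sigma\times N)=\infty$.
\end{thrm}

Later, Chor \cite{Chor} proved the conjecture for surfaces of genus $2$ and $3$. Wang \cite{Wang} proved it for aspherical manifolds containing two Lagrangian tori which meet once and generate a free product in $\pi_1$, under an atoroidality assumption. Unboundedness of the distance to autonomous maps, a weaker property, was established for $\T^2$ by Khanevsky \cite{Kh} (see also \cite{Gr}) and for $S^2$ by Polterovich and Shelukhin \cite{PS26}.

\subsection{Persistent homology and roots}

From \cite{PS16} we take egg-beater maps, loop rotation, and the principle that roots force divisibility of multiplicities. From \cite{Zhang} we take the use of bar lengths on general manifolds, and from \cite{PSS} the passage to the image of an operator. We add three ingredients.

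The first is a local system with transcendental holonomy $\tau$. A $k$-th root of $\phi$ then produces a $k$-th root of a power of $\tau$, acting on the Floer homology of $\phi$ itself. This works for all $k$ at once, and it lets us use quantum cohomology over $\C$, where there is always a multiplication operator of rank one.

The second is elementary. If the $k$-th powers are coarsely dense, then so are the $k^j$-th powers. Roots of high order force large multiplicities, so an upper bound on the number of bars can replace an exact count.

The third is a criterion for the existence of a long bar, which involves only the orbits and their indices. It is proved by raising a Hamiltonian outside a domain in many small steps, a procedure familiar from relative symplectic cohomology \cite{Var}.

\subsection{Hofer's distance to $k$-th powers}

In the following statements $N$ is allowed to be a point.

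\begin{thrm}\label{thm:product}
Let $\Sigma$ be a closed surface of genus at least $1$ with an area form. There exist $C>0$ and $\phi_s\in\Ham(\Sigma)$, $s=1,2,\dots$, with $d(\phi_s,\id)\leq2s+C$, such that for every closed symplectic manifold $N$,
\[
d(\phi_s\times\id_N,\Powers(\Sigma\times N))\geq s/2 .
\]
In particular, $\powers_k(\Sigma\times N)=\infty$ for all $k\geq2$.
\end{thrm}

Thus one sequence serves all $N$ and all $k$. The linear rate is optimal, since $\id$ is a power. Next we replace the surface.

\begin{thrm}\label{thm:fibred}
Let $X$ be a closed symplectic manifold of dimension $2n\geq2$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] There is a smooth map $(x,y):X\to\T^2=\R^2/\Z^2$ such that the Poisson bracket $\{x,y\}$ is positive on $\{x=0\}\cup\{y=0\}$, and the fibre $F=\{x=y=0\}$ has $\chi(F)\neq0$.
\item[(b)] $X$ is K\"ahler, and $\int_Xc_{n-1}(X)\cup u\cup v\neq0$ for some $u,v\in H^1(X;\R)$.
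\item[(c)] $X$ is a torus with a linear symplectic form.
\end{enumerate}
Then $\powers(X\times N)=\infty$ for every closed symplectic manifold $N$.
\end{thrm}

The results quoted above for $k$-th powers all use non-contractible orbits. To our knowledge, the next theorem gives the first simply connected examples of dimension greater than two, even for the distance to autonomous maps.

\begin{thrm}\label{thm:CY}
Let $M$ be a closed symplectic manifold of dimension $2n\geq6$ with $c_1(M)=0$. Suppose that $M$ contains two Lagrangian copies of the standard sphere $S^n$ whose intersection is a single transverse point. Then $\powers_k(M)=\infty$ for all $k\geq2$.
\end{thrm}

\begin{exm}
Condition (a) holds for every fibre bundle or Lefschetz fibration over a surface of positive genus whose fibres are connected, symplectic, and of non-zero Euler characteristic. The monodromy is arbitrary. Indeed, choose two simple closed curves of regular values which cross once, and compose with a map of the base to $\T^2$ that takes them to the two axes and takes the rest into the complementary disc.
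\end{exm}

\begin{exm}
Condition (b) holds, with any K\"ahler form, for compact ball quotients with $b_1>0$ and for smooth ample divisors of positive dimension in abelian varieties. In both cases $c_{n-1}$ is a non-zero multiple of a power of a K\"ahler class. It also holds for surfaces of general type with $b_1>0$, since their canonical class is big, and for all blow-ups of irrational ruled surfaces.
\end{exm}

\begin{exm}
Theorem~\ref{thm:CY} applies to smooth hypersurfaces of degree $n+2$ in $\C P^{n+1}$ for $n\geq3$. The two spheres are the vanishing cycles of a degeneration with an $A_2$ singular point (see \cite{KS}).
\end{exm}

\begin{rem}
We do not prove the conjecture in full. It implies that $\Ham(M)$ always has infinite diameter, which is itself open \cite[Problem 20]{MS}. We do not treat the sphere, the product of the sphere with a general $N$, K3 surfaces, or general K\"ahler manifolds with $b_1>0$.
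\end{rem}

\section{Persistence modules}

\subsection{Basics}

Let $\K$ be a field of characteristic zero. The Novikov ring
\[
\Lambda_0=\Big\{\sum a_iT^{\lambda_i}\ \Big|\ a_i\in\K,\ \lambda_i\geq0,\ \lambda_i\to\infty\Big\}
\]
is a valuation ring. We denote its maximal ideal by $\m$ and its field of fractions by $\Lambda$. By a \emph{persistence module} we mean a finitely presented $\Lambda_0$-module; multiplication by $T^a$ plays the role of the structure maps. Kernels and images of morphisms are again persistence modules.

Matrices over $\Lambda_0$ have a Smith normal form, so
\[
V\cong\bigoplus_i\Lambda_0/T^{\beta_i(V)}\Lambda_0,\qquad \infty\geq\beta_1(V)\geq\beta_2(V)\geq\dots\geq0,
\]
where $T^\infty=0$ and only finitely many $\beta_i$ are non-zero. The non-zero ones are the lengths of the \emph{bars}. Likewise, a finite free complex is a direct sum of complexes of the forms $\Lambda_0$ and $\Lambda_0\xrightarrow{T^\beta}\Lambda_0$ (cf.\ \cite{UZ}).

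The $\K$-vector space
\[
V_a=T^aV/\m T^aV
\]
depends functorially on $V$, and its dimension is the number of bars longer than $a$. A finitely generated submodule of $\Lambda_0^B$ is free of rank at most $B$. Hence passing to a finitely presented subquotient does not increase the number of bars.

We say that $V$ and $W$ are \emph{$\delta$-interleaved} if there are morphisms $f:V\to W$ and $g:W\to V$ with $gf=T^\delta$ and $fg=T^\delta$. Then $T^{a+\delta}V=gf(T^aV)$ is a subquotient of $T^aW$. Therefore
\begin{equation}\label{eq:stab}
\beta_i(V)\leq\beta_i(W)+\delta\quad\text{and}\quad\beta_i(W)\leq\beta_i(V)+\delta\qquad\text{for all }i.
\end{equation}

\subsection{Persistence modules with operators}

As in \cite{PSS}, an interleaving which commutes with given operators on $V$ and $W$ restricts to an interleaving of their images. We call $W$ \emph{$j$-divisible} if $j$ divides $\dim W_a$ for all $a\geq0$.

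\begin{lem}\label{lem:root}
Let $S$ be an endomorphism of a persistence module $W$.
\begin{enumerate}
\item[(I)] If $\K=\C(\tau)$ and $S^k=\tau^r$ with $r\geq1$, then $W$ is $k/\gcd(k,r)$-divisible.
\item[(II)] If $\K=\Q$, $k$ is a power of a prime $p$, and $S^{pk}=\id$, then $\im(S^k-\id)$ is $k$-divisible.
\end{enumerate}
\end{lem}

\begin{proof}
(I) On $W_a$ we have $(\det S)^k=\tau^{r\dim W_a}$. Comparing orders of vanishing at $\tau=0$ gives $k\mid r\dim W_a$.

(II) The image is $S$-invariant and is annihilated by $1+S^k+\dots+S^{(p-1)k}$. This polynomial in $S$ is cyclotomic, hence irreducible over $\Q$, and has degree $(p-1)k$.
\end{proof}

\begin{prop}[Key estimate]\label{prop:key}
Suppose that $V$ has at most $B$ bars, that $W$ is $j$-divisible with $j>B$, and that $V$ and $W$ are $\delta$-interleaved. Then $\beta_1(V)\leq2\delta$.
\end{prop}

\begin{proof}
Divisibility gives $\beta_1(W)=\beta_j(W)$. By \eqref{eq:stab}, $\beta_1(V)\leq\beta_j(W)+\delta\leq\beta_j(V)+2\delta=2\delta$.
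\end{proof}

\subsection{Iterated roots}

The key estimate only concerns roots of high order. The next lemma explains why this is no loss.

\begin{lem}\label{lem:iterate}
Let $I$ be a non-empty set of integers greater than $1$. Suppose that every element of $\Ham(M)$ is at distance less than $C$ from $\bigcup_{k\in I}\Powers_k(M)$. Then for every $\phi\in\Ham(M)$ and every $B\geq1$ there is a product $k>B$ of elements of $I$ such that $d(\phi,\Powers_k(M))\leq2BC$.
\end{lem}

\begin{proof}
Put $\psi_0=\phi$, and choose inductively $\psi_i\in\Ham(M)$ and $k_i\in I$ with $d(\psi_{i-1},\psi_i^{k_i})<C$. Let $q_0=1$ and $q_i=k_1\cdots k_i$. Bi-invariance gives $d(\psi_{i-1}^{q_{i-1}},\psi_i^{q_i})\leq q_{i-1}C$. If $j$ is the first index with $q_j>B$, then
\[
d(\phi,\psi_j^{q_j})\leq(q_0+\dots+q_{j-1})C\leq2q_{j-1}C\leq2BC.\qedhere
\]
\end{proof}

\section{Floer theory and Hofer's geometry}

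\subsection{Operators on Floer persistence modules}

We work in one of two settings.

\emph{Setting I.} We fix a map $\pi=(x_1,\dots,x_l):M\to\T^l$ and a class $\alpha\in\Z^l=H_1(\T^l;\Z)$ whose first coordinate is $r\geq1$. We let $\cL$ be the space of loops $z$ with $[\pi\circ z]=\alpha$. The ground field is $\K=\C(\tau)$, and we use the rank one local system on $M$ with holonomy $\tau^{\int dx_1}$. The grading is modulo $2$, by the fixed point index.

\emph{Setting II.} Here $c_1(M)=0$, $\cL$ is the space of contractible loops, and $\K=\Q$. There is no local system. The grading is by $\Z$, through the Conley--Zehnder index.

Suppose that the $1$-periodic orbits of $H$ in $\cL$ are non-degenerate. The Floer complex $C(H)$ is the free $\Lambda_0$-module generated by them. Its differential $\partial$ counts a trajectory $u$ with weight $T^{E(u)}$, where $E$ is the energy, multiplied by the parallel transport along $u(\cdot,0)$. We write $V(H)$ for its cohomology, and we put $H^{(k)}_t=kH_{kt}$. We use the following standard properties.

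\begin{enumerate}
\item[(F1)] \emph{Continuation.} A monotone homotopy from $H$ to $H'\geq H$ gives a chain map $C(H)\to C(H')$. The exponent of $T$ in the weight of a trajectory $u$ is $E(u)$ plus the integral along $u$ of the derivative of the homotopy. Empty moduli spaces contribute $0$, and one consisting of a single constant cylinder contributes $1$. Up to chain homotopy these maps are independent of choices and compatible with composition. If $H'-H$ is a function $b(t)$, the map is $T^{\int b}$.

\item[(F2)] \emph{Loops.} If $\phi_H=\phi_{H'}$, the loop $\phi^t_{H'}(\phi^t_H)^{-1}$ identifies $C(H)$ with $C(H')$, up to an even shift of degree \cite{Sei,Ush}.

\item[(F3)] \emph{Rotation} \cite{PS16,Zhang}. The reparametrization $z\mapsto z(\cdot+1/k)$, combined with parallel transport along $z|_{[0,1/k]}$ and continuation of the almost complex structure, gives a chain map $R_k$ of $C(H^{(k)})$. Modulo $\m$ it sends each generator to a non-zero multiple of its rotation. Up to chain homotopy, $R_k$ commutes with the $k$-th iterates of the maps in (F1) and (F2), we have $R_{kl}^{\,l}=R_k$ on $C(H^{(kl)})$, and $R_k^k$ is the holonomy around the loop. Thus $R_k^k$ is homotopic to $\tau^r$ in Setting I and to $\id$ in Setting II.

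\item[(F4)] \emph{Products} \cite{Ush,Zhang}. In Setting I, pull $\pi$ back to $M\times N$, and let $f$ be a $C^2$-small Morse function on $N$. Then $C(H\oplus f)$ is homotopy equivalent to $C(H)\otimes C(f)$. Here $C(f)$ is the usual Floer complex on $N$, whose cohomology over $\Lambda$ is non-zero.

\item[(F5)] \emph{Quantum product} \cite{PiSS,FOOO2,PSS}. A class $e\in QH(N;\Lambda_0)$ acts on the Floer cohomology of every Hamiltonian on $M\times N$, commuting with the maps in (F1)--(F3). In (F4), $V(H\oplus f)$ is $\eps$-interleaved with $V(H)\otimes QH(N;\Lambda_0)$, compatibly with the action of $e$, where $\eps\to0$ as $f\to0$.
\end{enumerate}

For semipositive manifolds, and in particular in Setting II, the construction is classical \cite{HS}. In general it rests, as in \cite{Ush,Zhang}, on virtual techniques \cite{FO,FOOO2,Par}; see \cite{Var} for the formulation over $\Lambda_0$. The local system only records homotopy classes of trajectories. Property (F5) is used only for Theorem~\ref{thm:product}.

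In Setting II, for a prime $p$, a degree $m$ and a number $s>0$, consider the image
\[
W^m_s(H)=(R_p-\id)\,H^m\big(C(H^{(p)})\otimes\Lambda_0/T^s\big).
\]

\begin{prop}\label{prop:distance}
\begin{enumerate}
\item[(I)] In Setting I, if $C(H)$ has at most $B$ generators, then
\[
d(\phi_H,\Powers_k(M))\geq\beta_1(V(H))/2\qquad\text{for all }k>rB.
\]
\item[(II)] In Setting II, if $C(H^{(p)})$ has at most $B$ generators of degree $m$, then
\[
d(\phi_H,\Powers_k(M))\geq\beta_1(W^m_s(H))/(2p)\qquad\text{for all powers }k>B\text{ of }p.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $d(\phi_H,\phi_G^k)<\delta$. After perturbing $G$ we may assume that all iterates of $\phi_G$ are non-degenerate. Compose the flow of $G^{(k)}$ with a path of Hofer length less than $\delta$ which is constant near its ends. This yields a periodic Hamiltonian $H'$ with $\phi_{H'}=\phi_H$ and $\|H'-G^{(k)}\|<\delta$.

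Choose smooth functions $b_\pm(t)$ with $b_-\leq G^{(k)}-H'\leq b_+$ and $\int(b_+-b_-)=\delta$. By (F1) and (F2), $V(H)$ is $\delta$-interleaved with $V(G^{(k)})$. By (F3) and Lemma~\ref{lem:root}(I), the latter module is $j$-divisible with $j\geq k/r>B$. Proposition~\ref{prop:key} now gives (I).

For (II), apply the same argument to the $p$-th iterates. It shows that $W^m_s(H)$ is $p\delta$-interleaved with $W^{m'}_s(G^{(k)})$ for some $m'$. On the cohomology of $C(G^{(pk)})\otimes\Lambda_0/T^s$, the operator $S=R_{pk}$ satisfies $S^k=R_p$ and $S^{pk}=\id$. We conclude by Lemma~\ref{lem:root}(II) and Proposition~\ref{prop:key}.
\end{proof}

\subsection{Long bars}\label{sec:long}

Consider a family $H_s=H_0+sK$, $s\geq0$, where $K\geq0$. Assume that $C(H_s)$ is defined for all rational $s$.

We call an orbit $z$ of some $H_s$ \emph{stationary} if $K$ depends only on $t$ near the graph of $z$ in $\R/\Z\times M$, and the number $\rho(z)=\int_0^1K_t(z(t))\,dt$ is an integer. Such a $z$ is an orbit of every $H_s$, with the same linearized flow. We call it \emph{inner} if $\rho(z)=0$ and \emph{outer} if $\rho(z)\geq1$.

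\begin{lem}\label{lem:steps}
Let $\mathcal O$ be a finite set of stationary generators, and let $0\leq a<b$ be rational. For some $l$ there is a chain map $c_{a,b}:C(H_a)\to C(H_b)$ which is a composition of $l$ continuation maps, each with the following properties. It sends every inner $z\in\mathcal O$ to $z$ modulo $\m$, and every outer $z\in\mathcal O$ to a multiple of $T^{(b-a)/l}$.
\end{lem}

\begin{proof}
For $z\in\mathcal O$, choose a closed tubular neighbourhood $U_z$ of its graph on which $K$ depends only on $t$ and which contains the graph of no other orbit. We consider continuation maps between members of the family with parameters in $[a,b]$. We use a fixed profile for the homotopy, and almost complex structures close to a fixed one.

There is $\hbar>0$ such that every non-constant holomorphic sphere, and every Floer or continuation trajectory which starts at $z$ and leaves $U_z$, has energy at least $\hbar$. For spheres this is standard. Suppose it failed for trajectories, and take a sequence with energy tending to zero. By Gromov compactness, the loops at the first exit time would subconverge to a periodic orbit whose graph lies in $U_z$ and meets $\partial U_z$. No such orbit exists.

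A trajectory which stays in $U_z$ is asymptotic to $z$ at both ends and has zero energy, so it is constant. Hence the continuation map for a step of size $\delta$ sends $z$ to $T^{\delta\rho(z)}z$ modulo $T^\hbar$. It remains to divide $[a,b]$ into $l$ equal steps of size $\delta\leq\hbar$.
\end{proof}

\begin{prop}\label{prop:long}
Let $s$ be a positive integer.
\begin{enumerate}
\item[(I)] In Setting I, suppose that all generators of all complexes in the family are stationary, and that the signed count $\chi$ of the inner ones is non-zero. Then $\beta_1(V(H_s))\geq s$.
\item[(II)] In Setting II, consider the family $H^{(p)}_s$. Suppose that throughout the family all generators of degrees $m-1$, $m$, $m+1$ are stationary, and that none of degree $m\pm1$ is inner. Suppose also that some inner generator $z$ of degree $m$ is not invariant under rotation by $1/p$. Then $\beta_1(W^m_s(H_s))\geq s$.
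\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:steps} to the generators in question, and put $c=c_{0,s}$ and $c'=c_{s,2s}$.

(I) Let $g$ be the number of inner orbits. Every minor of size $g+1$ of a single step involves an outer column. By the Cauchy--Binet formula, all such minors of $c$ and of $c'$ are divisible by $T^s$. Modulo $\m$, both maps are the projection onto the span of the inner orbits.

We now work modulo $T^s$. By the Smith normal form, the images $D$ of $c$ and $D'$ of $c'$ are free direct summands of rank $g$, which reduce modulo $\m$ to the inner span. The map $c':D\to D'$ is invertible modulo $\m$, hence invertible. Thus $\Pi=(c'|_D)^{-1}c'$ is a chain map which projects $C(H_s)\otimes\Lambda_0/T^s$ onto $D$. Its supertrace is $\chi$.

Suppose that $\beta=\beta_1(V(H_s))<s$. The normal form of the complex provides an odd operator $h$ with $\partial h+h\partial=T^\beta$. Since supertraces of supercommutators vanish,
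\[
T^\beta\chi=\str(\partial\,\Pi h+\Pi h\,\partial)=0\quad\text{in }\Lambda_0/T^s.
\]
This is impossible, because $\chi$ is a unit.

(II) In degrees $m\pm1$ both $c$ and $c'$ are divisible by $T^s$. Hence $\partial cz=c\partial z$ vanishes modulo $T^s$, and $w=(R_p-\id)cz$ defines an element of $W^m_s(H_s)$. Modulo $\m$ we have $w\equiv\lambda z'-z$, where $\lambda\neq0$ and $z'\neq z$ is the rotated orbit, which is again inner. Consequently $c'w\notin\m\,C(H^{(p)}_{2s})$.

If $T^aw\equiv\partial v$ modulo $T^s$, with $v$ of degree $m-1$, then $T^ac'w\equiv\partial c'v\equiv0$ modulo $T^s$. This forces $a\geq s$.
\end{proof}

Below, a composition of time-one maps is always generated by running the Hamiltonians one after another in disjoint time intervals, which we call \emph{slots}. Each slot is parametrized by a non-negative bump function of integral one.

\subsection{Stabilization and the egg-beater example}\label{sec:egg}

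Let $X$ satisfy condition (a) of Theorem~\ref{thm:fibred}. Denote by $\xi_x$, $\xi_y$ the Hamiltonian vector fields of the circle-valued functions $x$, $y$. Exchanging $x$ and $y$ if the sign convention requires it, we have
\[
\nu:=dx(\xi_y)=-dy(\xi_x)\geq\nu_0>0\qquad\text{on }\{|x|\leq3\eps\}\cup\{|y|\leq3\eps\}
\]
for some small $\eps>0$. The flow $u^t$ of $\xi_y/\nu$ on $\{|y|\leq3\eps\}$ preserves $y$ and adds $t$ to $x$. The flow $v^t$ of $\xi_x/\nu$ on $\{|x|\leq3\eps\}$ preserves $x$ and subtracts $t$ from $y$.

Both $u^1$ and $v^1$ preserve $F$. Take a prime $q>|\chi(F)|$, and choose $r\geq1$ so that $u^r$ and $v^r$ act trivially modulo $q$ on $H^*(F;\Z)/\mathrm{torsion}$. The Lefschetz number $L$ of $v^ru^r|_F$ is then congruent to $\chi(F)$ modulo $q$, so $L\neq0$. We use Setting I with $\pi=(x,y)$ and $\alpha=(r,-r)$.

Choose smooth even functions $h,\kappa$ on $\R/\Z$, non-decreasing on $[0,1/2]$, such that:
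\begin{itemize}
\item $h'>(r+1)/\nu_0$ on $[\eps,2\eps]$, and $h$ is constant on $[3\eps,1/2]$;
\item $\kappa=0$ on $[0,\eps]$, and $\kappa=1$ on $[2\eps,1/2]$.
\end{itemize}
Put $h_s=h+s\kappa$, and let $H_s$ generate the egg-beater map
\[
\phi_s=\theta\circ\phi_{h_s(x)}\circ\phi_{h_s(y)}.
\]
Here $\theta$ is generated by a $C^2$-small generic Hamiltonian, independent of $s$, which makes $\phi_s$ non-degenerate for all rational $s$.

\begin{prop}\label{prop:egg}
All orbits of $H_s$ in $\cL$ are stationary, and the signed count of the inner ones is $\pm L$. Hence their number $B$ is independent of $s$, and $\beta_1(V(H_s))\geq s$ for $s=1,2,\dots$
\end{prop}

\begin{proof}
In the first slot $y$ is constant and $x$ increases by $a=h_s'(y)\int_0^1\nu\,dt$. In the second slot $x$ is constant and $y$ decreases by $b=h_s'(x)\int_0^1\nu\,dt$. For an orbit in $\cL$, both $a$ and $b$ lie in $(r-1,r+1)$, since $\theta$ is small. So the value of $y$ in the first slot, and that of $x$ in the second, lie in $(0,\eps)\cup(2\eps,3\eps)$. The orbit is therefore stationary.

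Suppose for the moment that $\theta=\id$, and regard $a$ and $b$ as functions of the starting point of their slot. Trivialize the bundle $Q=\{0\leq x,y\leq\eps\}$ over the square, and let $f:Q\to F$ be the resulting projection. The inner orbits start at the points of
\[
Z=\{w\in Q\ |\ a(w)=r,\ b(u^rw)=r,\ f(v^ru^rw)=f(w)\},
\]
a compact subset of the interior of $Q$. For small generic $\theta$, their signed count is the fixed point index of the unperturbed map at $Z$.

To compute this index, for $\sigma\in[0,1]$ and $w$ near $Z$ put $w_\sigma=u^{r+\sigma(a(w)-r)}w$ and
\[
\Psi_\sigma(w)=\Big(a(w)-r,\ r-b(w_\sigma),\ f(w),\ f\big(v^{r+\sigma(b(w_\sigma)-r)}w_\sigma\big)\Big)\in\R^2\times F\times F.
\]
For every $\sigma$, the preimage of $\{0\}\times\mathrm{diagonal}$ is $Z$. The intersection number is thus independent of $\sigma$, and for $\sigma=1$ it is the required index up to sign.

The map $\Psi_0$ is defined on all of $Q$. The function $a-r$ is negative on $\{y=0\}$ and positive on $\{y=\eps\}$. The function $b\circ u^r-r$ is negative on $\{x=0\}$ and positive on $\{x=\eps\}$. So the linear homotopy from the first two components of $\Psi_0$ to $(y-\eps/2,\ \eps/2-x)$ has no zeros on $\partial Q$. The intersection number is therefore, up to sign, the Lefschetz number of $v^ru^r$ on the central fibre, which equals $L$. The last assertion follows from Proposition~\ref{prop:long}(I).
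\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibred}, cases (a) and (c)]
Assume (a), and fix a $C^2$-small Morse function $f$ on $N$. The complex $C(f)$ has a direct summand $\Lambda_0$ with zero differential. By (F4), $V(H_s)$ is then a direct summand of $V(H_s\oplus f)$, so $\beta_1(V(H_s\oplus f))\geq s$. The number $B'$ of generators of $C(H_s\oplus f)$ is independent of $s$. Proposition~\ref{prop:distance}(I) gives
\[
d(\phi_s\times\phi_f,\Powers_k(X\times N))\geq s/2\qquad\text{for all }k>rB'.
\]
If $\powers(X\times N)<C$, Lemma~\ref{lem:iterate} yields $s/2\leq2rB'C$ for all $s$, which is absurd.

In case (c), let $X=\R^{2n}/\Z^{2n}$ and $\pi=\id$. The Hamiltonian vector fields $\xi_i$ of the coordinates $x_i$ are constant and form a basis. Write $\alpha=(1,0,\dots,0)=\sum t_i\xi_i$. Take $h$ and $\kappa$ as above, but now with $h''>0$ on $[-\eps,\eps]$ and $h'>1+\max|t_i|$ on $[\eps,2\eps]$. Put
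\[
\phi_s=\theta\circ\phi_{h_s(x_{2n})}\circ\dots\circ\phi_{h_s(x_1)}.
\]
The $i$-th slot translates a point by $h_s'(x_i)\xi_i$. So an orbit in $\cL$ has $|h_s'(x_i)-t_i|<1$ in that slot, and is stationary.

For $\theta=\id$, the equations $h'(x_i)=t_i$ determine the value of $x_i$ in the $i$-th slot of an inner orbit, and hence determine its starting point. There is thus exactly one inner orbit. A tangent vector fixed by its linearized return map must be annihilated successively by $dx_1,dx_2,\dots$, because the $\xi_i$ are independent and $h''>0$. So the orbit is non-degenerate, and $\chi=\pm1$ for small $\theta$. Proposition~\ref{prop:long}(I) applies, and we conclude as before.
\end{proof}

To obtain Theorem~\ref{thm:product}, we use an operator of rank one in place of Lemma~\ref{lem:iterate}.

\begin{lem}\label{lem:rankone}
Over the ground field $\C$, there is a class $e\in QH(N;\Lambda_0)$ of pure parity such that $e*QH(N;\Lambda_0)=\Lambda_0e$ is a direct summand of rank one.
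\end{lem}

\begin{proof}
The field $\Lambda$ is algebraically closed \cite[Appendix A]{FOOO1}, and $QH(N;\Lambda)$ is a finite-dimensional supercommutative algebra over it. Take a minimal non-zero graded ideal. It is annihilated by the nilpotent ideal generated by the odd elements. It is therefore a simple module over a commutative algebra, and so has dimension one. Choose a generator $e$ lying in $QH(N;\Lambda_0)$ but not in $\m\,QH(N;\Lambda_0)$. The image of $e*$ contains $e=e*1$, and it is contained in $\Lambda e\cap QH(N;\Lambda_0)=\Lambda_0e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Choose $(x,y):\Sigma\to\T^2$ which is a diffeomorphism over a neighbourhood of the two axes. By Moser's theorem we may assume that $\nu$ is constant there. The fibre $F$ is a point, so we can take $r=1$. Choose $h$ so that the equation $\nu h'=1$ has exactly two solutions, with $h''>0$ at the first and $h''<0$ at the second. Take $\theta=\id$. Then $d(\phi_s,\id)\leq2s+2(\max h-\min h)$.

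There are four orbits in $\cL$, given by $\nu h'(x)=\nu h'(y)=1$, and exactly one of them is inner. Along each of them the linearized flow consists of two shears, and
\[
\det(\id-d\phi_s)=\nu^2h''(x)h''(y)\neq0.
\]
In particular $\beta_1(V(H_s))\geq s$ by Proposition~\ref{prop:long}(I).

The complex is $\Z$-graded, because $c_1(\Sigma)$ vanishes on tori. The four orbits are homotopic within our neighbourhood of the axes, so the coordinates $x,y$ compute their relative degrees. Scaling both shears towards zero preserves non-degeneracy. Hence these degrees are, up to a common shift and sign, the Morse indices $0,1,1,2$ of $\mathrm{diag}(h''(x),h''(y))$. The complex is acyclic over $\Lambda$, because a $C^2$-small Hamiltonian has no orbits in $\cL$. It follows that $V(H_s)$ has at most one bar of each parity.

Take $e$ from Lemma~\ref{lem:rankone}, and extend scalars to $\C(\tau)$. By (F5), the part of $e*V(H_s\oplus f)$ of a suitable parity is $\eps$-interleaved with a module which has a single bar, of length at least $s$.

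Suppose that $d(\phi_s\times\id_N,\phi_G^k)<\delta$ for some $k\geq2$, with $G$ generic. For small $f$, the proof of Proposition~\ref{prop:distance} gives a $\delta$-interleaving between $e*V(H_s\oplus f)$ and $e*V(G^{(k)})$ which respects parity. Each parity component of $e*V(G^{(k)})$ is invariant under $R_k$, and $R_k^k=\tau$. So it is $k$-divisible by Lemma~\ref{lem:root}(I). Proposition~\ref{prop:key} with $B=1$ gives $s\leq2(\delta+\eps)$. Now let $f\to0$.
\end{proof}

\subsection{K\"ahler manifolds}

We deduce case (b) of Theorem~\ref{thm:fibred} from case (a), by a version of Tischler's argument \cite{Ti} for a pair of forms.

\begin{proof}[Proof of Theorem~\ref{thm:fibred}, case (b)]
The class $c_{n-1}$ has type $(n-1,n-1)$. So the hypothesis says that the Hermitian form $i\int c_{n-1}\wedge\Omega\wedge\overline{\Omega'}$ on holomorphic $1$-forms is non-zero. Hence there is a holomorphic form $\Omega=\eta_1+i\eta_2$ with $\int c_{n-1}\wedge\eta_1\wedge\eta_2\neq0$. The form $\eta_1\wedge\eta_2\wedge\omega^{n-1}$ is positive outside the zero set $Z$ of $\Omega$.

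The set $Z$ is compact and analytic, so local primitives of $\Omega$ are locally constant on it. Normalized to vanish on $Z$, they glue to a primitive on a neighbourhood $U$ of $Z$. Thus $[\eta_1]$ and $[\eta_2]$ belong to the kernel of $H^1(X;\R)\to H^1(U;\R)$. This kernel is spanned by rational classes. Represent a basis of it by closed forms which vanish on a smaller neighbourhood $U'$ of $Z$.

Adding small combinations of these forms to $\eta_1$ and $\eta_2$, we make both classes rational. The integral above remains non-zero. The form $\eta_1\wedge\eta_2\wedge\omega^{n-1}$ remains positive outside $Z$, since it is unchanged on $U'$ and $X\setminus U'$ is compact.

Suitable positive multiples of the new forms are $dx$ and $dy$ for a map $(x,y):X\to\T^2$. After possibly exchanging $x$ and $y$, we have $\{x,y\}>0$ outside $Z$. The map is constant on each of the finitely many components of $Z$. After a translation of $\T^2$, the two axes therefore miss the image of $Z$. Finally, $F$ is a symplectic submanifold with trivial normal bundle, Poincar\'e dual to $\pm[dx\wedge dy]$. Hence
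\[
\chi(F)=\pm\int_Xc_{n-1}\wedge dx\wedge dy\neq0,
\]
and (a) holds.
\end{proof}

\subsection{An egg-beater on two Lagrangian spheres}

Let $L_0,L_1\subset M$ be the spheres of Theorem~\ref{thm:CY}, let $o$ be their intersection point, and fix a prime $p$. We work in Setting II. The grading will now play the role that the class $\alpha$ played in Section~\ref{sec:egg}. Related constructions appear in \cite{Wang} for Lagrangian tori, and in \cite{Daw} for spheres in Liouville domains.

Give both spheres the round metric of radius one. Choose Weinstein neighbourhoods $U_i\cong\{|\eta|\leq\eps\}\subset T^*L_i$ in plumbing position. This means that their cotangent coordinates $(q,\eta)$ centred at $o$ are related by $(q,\eta)\mapsto\pm(\eta,-q)$.

Fix a point $o_i\in L_i$ distinct from $o$ and from its antipode. The geodesics from $o$ to $o_i$ are non-degenerate, and their Morse indices are
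\begin{equation}\label{eq:indices}
0,\ n-1,\ 2(n-1),\ \dots
\end{equation}
Fix a Hamiltonian flow supported in $U_i$ which, on $\{|\eta|\leq\eps/2\}$, is the cotangent lift of a one-parameter group of rotations, and whose time-one map $g_i$ takes $o_i$ to $o$.

The construction depends on a number $\ell>2\pi$, which is not the length of any of these geodesics, and on a number $c\gg\ell$. Choose smooth non-decreasing functions $h,\kappa$ on $[0,\eps]$ such that:
\begin{itemize}
\item $h(t)=ct^2/2$ on $[0,\ell/c]$, $h'\geq\ell$ on $[\ell/c,\eps/2]$, and $h$ is constant near $\eps$;
\item $\kappa=0$ on $[0,\ell/c]$, and $\kappa=1$ on $[\eps/2,\eps]$.
\end{itemize}
Put $h_s=h+s\kappa$. Let $F_{i,s}$ be the function $h_s(|\eta|)$ on $U_i$, extended to $M$ by a constant. Let $H_s$ generate
\[
\phi_s=\theta\circ g_1\circ\phi_{F_{1,s}}\circ g_0\circ\phi_{F_{0,s}},
\]
where $\theta$ is small and generic, so that $\phi_s^p$ is non-degenerate for all rational $s$. An orbit of $H_s^{(p)}$ passes through $2p$ slots governed by the functions $F_{i,s}$. In the $j$-th of them it follows a geodesic of length $\ell_j=h_s'(|\eta|)\geq0$; we put $\ell_j=0$ if it lies outside $U_i$.

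We recall how the Conley--Zehnder index $\mu$ is computed (see \cite{RS,SZ}). A trivialization of $\det_\C TM$ assigns a phase in $\R/\Z$ to each Lagrangian subspace of $TM$. For a piece of trajectory and a Lagrangian subspace $\lambda$ at its initial point, let $\Delta(\lambda)$ be the total change of the phase of $\lambda$ under the linearized flow. This quantity is additive under concatenation, and it changes by at most $n$ when $\lambda$ is changed. For a periodic orbit, $|\mu-\Delta(\lambda)|$ is bounded in terms of $n$. For a hyperbolic orbit, $\mu=\Delta(\lambda)$ when $\lambda$ is the unstable subspace. We choose signs so that conjugate points of geodesics count positively.

\begin{lem}\label{lem:rough}
There is a constant $C_0$, independent of $\ell,c,h,s$ and of the small map $\theta$, such that every contractible orbit of $H_s^{(p)}$ satisfies
\[
\Big|\mu-\frac{n-1}{\pi}\sum_j\ell_j\Big|\leq C_0.
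\]
\end{lem}

\begin{proof}
It suffices to estimate $\Delta$ in each slot, for any convenient $\lambda$. The slots of $g_0$, $g_1$ and $\theta$ contribute bounded amounts. In a slot of $F_{i,s}$, an orbit outside $U_i$ contributes $0$. So does an orbit on $L_i$, if we take $\lambda$ tangent to $L_i$.

In the remaining case, let $\lambda$ be spanned by the geodesic vector field and the vertical vectors tangent to the level set of $|\eta|$. Since $\lambda$ is tangent to this level set, it moves as under the unit speed geodesic flow for time $\ell_j$. The relevant Jacobi fields are multiples of $\sin t$. Hence $\lambda$ meets the vertical distribution positively, in dimension $n-1$, exactly at the times in $\pi\Z$. The phase of the vertical distribution lifts to a bounded real function on the simply connected set $U_i$. Therefore $\Delta(\lambda)=(n-1)\ell_j/\pi+O(1)$.
\end{proof}

\begin{lem}\label{lem:inner}
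Fix $\ell$. Let $c$ be large enough, and then let $\theta$ be small enough. The orbits of $H_s^{(p)}$ with $|\eta|\leq\ell/c$ in all $2p$ slots correspond bijectively to the tuples $(\gamma_j)_{j\in\Z/2p}$, where $\gamma_j$ is a geodesic of length less than $\ell$ in $L_i$ from $o$ to $o_i$, and $i\equiv j\pmod 2$. These orbits are contractible and inner. Rotation by $1/p$ shifts $j$ by $2$, and
\[
\mu=\mu_0+\sum_j\ind(\gamma_j),
\]
where $\mu_0$ does not depend on the tuple.
\end{lem}

\begin{proof}
First let $\theta=\id$. Write the starting point of the $j$-th slot as $(q_j,P_j/c)$, with $|P_j|\leq\ell$. This slot, followed by $g_i$, takes it to $(Q_j,\Pi_j/c)$. Here $(q_j,P_j)\mapsto(Q_j,\Pi_j)$ is the time-one geodesic flow followed by a rotation, a map independent of $c$.

The points at which the orbit switches from one sphere to the other lie within $O(1/c)$ of both spheres, and hence in the plumbing chart. So the orbit closes up if and only if
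\[
q_{j+1}=\pm\Pi_j/c,\qquad Q_j=\mp P_{j+1}/c\qquad(j\in\Z/2p).
\]
At $1/c=0$ this system becomes $q_j=Q_j=0$. Its solutions are the tuples of geodesics in the statement. They are non-degenerate, because $o$ and $o_i$ are not conjugate, and none of them has $|P_j|=\ell$. Compactness and the implicit function theorem give the bijection, which clearly commutes with rotation. The orbits are close to loops in the simply connected set $L_0\cup L_1$, so they are contractible.

In the coordinates $(q,\eta)$, the linearization of a slot followed by $g_i$ has the form
\[
\begin{pmatrix}A_1&cA_2\\ A_3/c&A_4\end{pmatrix},
\]
where $A_1,\dots,A_4$ and $A_2^{-1}$ stay bounded as $c\to\infty$. Consider the compact convex set of Lagrangian subspaces $\{\delta q=S\,\delta\eta\}$ with $S$ symmetric and $\|S\|\leq1$. The matrix expands each of them by a factor of order $c$. It sends them to within $O(1/c)$ of the horizontal subspace, which is the vertical subspace of the next chart. By Brouwer's theorem the return map has an invariant Lagrangian subspace $\lambda$ in this set, and it expands $\lambda$. So the orbit is hyperbolic, and $\mu=\Delta(\lambda)$.

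At the start of each slot we may replace $\lambda$ by the vertical subspace. This moves both ends of the path of subspaces by $O(1/c)$, so it changes $\Delta$ by $o(1)$ as $c\to\infty$. The new path starts at the vertical and crosses it positively at the conjugate points of the geodesic. It remains transverse to the vertical during the rotation, and it ends near the horizontal. Since $U_i$ is simply connected, its contribution is $\ind(\gamma_j)+\delta_i+o(1)$, with $\delta_i$ independent of $\gamma_j$. As $\mu$ is an integer and there are finitely many tuples, the index formula holds for large $c$.

All these orbits are non-degenerate and satisfy $|\eta|<\ell/c$. Hence the conclusions persist for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Choose $\ell$ so that $(n-1)\ell/\pi>2C_0+4p(n-1)+1$, and then choose $c$ and $\theta$ as in Lemma~\ref{lem:inner}. Let $z$ be the inner orbit for which $\gamma_0$ is the second shortest geodesic and all other $\gamma_j$ are the shortest ones. It is not invariant under rotation by $1/p$. All its lengths $\ell_j$ are less than $2\pi$, so Lemma~\ref{lem:rough} gives $\mu(z)\leq C_0+4p(n-1)$.

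Consider an orbit of any $H_s^{(p)}$ which has $\ell/c\leq|\eta|\leq\eps/2$ in one of the $2p$ slots. It has some $\ell_j\geq\ell$, so by Lemma~\ref{lem:rough} its index exceeds $\mu(z)+1$. Hence all orbits of index $\mu(z)-1$, $\mu(z)$ or $\mu(z)+1$ are stationary. In particular, their number $B$ is independent of $s$. By \eqref{eq:indices} and Lemma~\ref{lem:inner}, the indices of all inner orbits are congruent modulo $n-1$. Since $n-1\geq2$, no inner orbit has index $\mu(z)\pm1$.

Propositions~\ref{prop:long}(II) and~\ref{prop:distance}(II) now give
\[
d(\phi_s,\Powers_k(M))\geq s/(2p)
\]
for all $s=1,2,\dots$ and all powers $k>B$ of $p$. By Lemma~\ref{lem:iterate} with $I=\{p\}$, we get $\powers_p(M)=\infty$. Finally, $\Powers_k(M)\subset\Powers_p(M)$ whenever $p\mid k$, so $\powers_k(M)=\infty$ for all $k\geq2$.
\end{proof}

\end{document}
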